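\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\piloc}{\pi^{\mathrm{loc}}}
\newcommand{\piet}{\pi^{\mathrm{\acute{e}t}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Fundamental group schemes and rational chain connectedness]{The fundamental group scheme of a rationally chain connected variety need not be finite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The main theorem of a paper of Antei and Biswas asserts that a proper normal rationally chain connected variety over an algebraically closed field has finite fundamental group scheme. We show that this is false in every positive characteristic, already for smooth projective unirational surfaces. We also give a short proof of a corrected statement: the \'etale quotient is finite, and a power of Frobenius kills the identity component.
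\end{abstract}

\maketitle

\section{Introduction}

Consider a variety $X$ over an algebraically closed field $k$, with a point $x\in X(k)$. Pointed torsors over $X$ under finite group schemes are classified by Nori's fundamental group scheme $\pi(X,x)$ \cite{N1,N2}. Rational curves tend to make this group scheme small. It is trivial for proper normal rational varieties \cite{N2} and for smooth projective separably rationally connected varieties \cite{Bi}.

Suppose that $X$ is proper, normal and rationally chain connected. Its \'etale fundamental group is then finite, by a theorem of Chambert-Loir \cite{CL}. Antei and Biswas state that the whole of $\pi(X,x)$ is finite \cite[Theorem 1.1]{AB}, and in particular that its maximal local quotient $\piloc(X,x)$ is finite \cite[Theorem 3.10]{AB}. This has since been quoted as established, for example in \cite{Co} and \cite{LL}. Finiteness theorems under Frobenius splitting hypotheses are proved by other methods in \cite[Theorem 1.1]{LL} and \cite[Theorem A]{Vi}.

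Our aim was a simpler proof of the theorem of Antei and Biswas. No proof of it at full strength can be given, because it is false (see Theorem \ref{thm:counter}):

\begin{theorem}\label{thm:A}
Over every algebraically closed field of characteristic $p>0$ there is a smooth projective surface $X$, unirational and rationally chain connected, such that $\piloc(X,x)$ has infinitely many pairwise non-isomorphic irreducible representations of dimension two. In particular, neither $\piloc(X,x)$ nor $\pi(X,x)$ is finite.
\end{theorem}

The faulty step of \cite{AB} is identified in Remark \ref{rem:gap}. In place of the original statement we prove the following (see Theorem \ref{thm:correct}):

\begin{theorem}\label{thm:B}
If $X$ is a proper normal rationally chain connected variety over $k$, then the maximal \'etale quotient of $\pi(X,x)$ is finite. In characteristic zero $\pi(X,x)$ is finite. In characteristic $p>0$ its identity component is killed by a power of Frobenius, and $\pi(X,x)$ is finite if and only if its Frobenius kernel is finite.
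\end{theorem}

The surface in Theorem \ref{thm:A} maps to $\PP^1$ with four fibers divisible by $p$, and the representations come from an explicit family of $2\times2$ matrices. The guiding idea is the classical one that multiple fibers contribute an orbifold fundamental group; compare the parabolic bundles of \cite{N2}. The equation of the surface defines a torsor under one of Russell's forms of the additive group \cite{Ru}. Such torsors are familiar from quasi-elliptic fibrations \cite{Do,KS}. On curves, nonconstant families of bundles trivialized by a power of Frobenius were found in \cite{MS,Pa,St}. Biswas and dos Santos \cite[\S4.1]{BdS} used Pauly's family to show that a group scheme is infinite by counting irreducible representations, as we do here.

For Theorem \ref{thm:B} we join $x$ to the generic point by a chain, following \cite{CL}. We then work over one field of definition of this chain, so that no families of curves and no fundamental groups of subvarieties are needed. The last step adapts arguments from \cite[\S3.2, \S4.1]{BdS}.

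\section{Preliminaries}

Throughout, $k$ is algebraically closed, and a variety is an integral separated $k$-scheme of finite type. We drop the base point from the notation. The group scheme $\pi(X)$ is profinite, and for a finite $k$-group scheme $G$ the homomorphisms $\pi(X)\to G$ correspond, functorially in $G$, to the isomorphism classes of pointed $G$-torsors over $X$ \cite[Chapter II]{N2}. The torsor attached to a finite quotient of $\pi(X)$ is connected. We write $\piloc(X)$ and $\piet(X)$ for the maximal pro-local and pro-\'etale quotients, and $\pi(X)^0$ for the identity component.

We use the same definition as \cite{AB}: a proper variety $X$ is \emph{rationally chain connected} if, for each algebraically closed extension $\Omega$ of $k$, any two points of $X(\Omega)$ lie on a connected proper curve in $X_\Omega$ all of whose components are rational.

We need two standard lemmas. The first goes back to Nori.

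\begin{lemma}\label{lem:line}
Let $L$ be a field containing $k$, and let $\psi:P\to\PP^1_L$ be a torsor under a finite $k$-group scheme $G$. Then the fibers of $\psi$ over $0$ and $\infty$ are isomorphic $L$-schemes.
\end{lemma}

\begin{proof}
Put $\mathcal A=\psi_*\cO_P$. The isomorphism $P\times_{\PP^1_L}P\simeq P\times G$ gives $\mathcal A\otimes\mathcal A\simeq\mathcal A^{\oplus|G|}$. Over any field, a vector bundle on the projective line is a sum of line bundles $\cO(d_i)$ \cite{HM}. Applying this to $\mathcal A$, we get $2\max d_i=\max d_i$ and $2\min d_i=\min d_i$. So $\mathcal A$ is a trivial bundle, and the algebra map $H^0(\mathcal A)\otimes_L\cO\to\mathcal A$ is an isomorphism. Both fibers are therefore $\Spec H^0(\mathcal A)$.
\end{proof}

In characteristic $p>0$, let $F$ be the absolute Frobenius. For a matrix or vector $\gamma$, let $\gamma^{[p]}$ be obtained by raising each entry to the $p$-th power. The map $\gamma\mapsto\gamma^{[p]}$ is a faithfully flat endomorphism of $\GL_2$. Its kernel $H$ is a finite local group scheme.

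\begin{lemma}\label{lem:Ftriv}
Let $E$ be a vector bundle of rank two on a variety $X$ in characteristic $p>0$, with $F^*E$ trivial. Then $E$ is the bundle associated with a representation $\rho:\piloc(X)\to\GL_2$. If this $\rho$ is reducible, then $E$ has a line subbundle $M$ with $F^*M$ trivial.
\end{lemma}

\begin{proof}
Fix a global frame of $F^*E$. The frames of $E$ whose Frobenius pullback is the fixed frame form an $H$-torsor in the flat topology, with associated bundle $E$. This torsor has a $k$-point over $x$, and so it gives $\rho:\piloc(X)\to H\subset\GL_2$.

Suppose that $\rho$ preserves a line, acting on it by a character $\chi$. Since $H$ is normal in $\GL_2$, we may conjugate and assume that $\chi$ is the upper left entry of $\rho$. Then $\chi^p=1$. The line subbundle $M$ associated with $\chi$ therefore satisfies $F^*M\simeq M^{\otimes p}\simeq\cO_X$.
\end{proof}

\section{The main theorems}

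We begin with the counterexample. Until the end of the proof of Theorem \ref{thm:counter}, the characteristic of $k$ is $p>0$.

\begin{lemma}\label{lem:surface}
Let $S\subset\PP^1(k)$ be a finite set. There are a smooth projective surface $X$, unirational and rationally chain connected, and a surjective morphism $f:X\to\PP^1$ such that
\begin{enumerate}
\item every $k$-derivation of $k(\PP^1)$ extends to $k(X)$;
\item for each $a\in S$, all multiplicities of the divisor $f^*(a)$ are divisible by $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a coordinate $s$ on $\PP^1$ that is finite on $S$, and put $b=\sum_{a\in S}(s-a)^{-1}$. Let $K$ be obtained from the rational function field $k(s,z)$ by adjoining $y$ with
\begin{equation}\label{eq:surface}
y^p=z+sz^{2p}+b(s).
\end{equation}
The right side has $z$-derivative $1$, so it is not a $p$-th power and $[K:k(s,z)]=p$. By resolution of singularities of surfaces \cite{Li}, the field $K$ has a smooth projective model $X$. After blowing up points we may assume that $s$ defines a morphism $f:X\to\PP^1$.

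Since $K\subset k(s^{1/p},z^{1/p})$, the surface $X$ is unirational. It is thus the image of a surface $Y$ obtained from $\PP^2$ by successive point blow-ups. Over any algebraically closed extension of $k$, two points of $Y$ lie on the preimage of a line, which is a connected union of rational curves. Hence $X$ is rationally chain connected.

The derivation of $k(s,z)$ with $s\mapsto1$ and $z\mapsto-(z^{2p}+b')$ kills the right side of \eqref{eq:surface}. It therefore extends to $K$, with $y\mapsto0$. So $d/ds$ and all its multiples extend, which proves (1).

For (2), let $D$ be a component of $f^*(a)$, with valuation $v$. Suppose that its multiplicity $m=v(s-a)>0$ is prime to $p$. At a general point of $D$ choose local coordinates $w_1,w_2$ with $D=\{w_1=0\}$, and put $\theta=w_1\,\partial/\partial w_1$. For a unit $u$ of $\cO_{X,D}$ we have $\theta(uw_1^j)=(ju+\theta u)w_1^j$ and $v(\theta u)>0$. Hence, for $\varphi\in K^\times$,
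\[
v(\theta\varphi)\ge v(\varphi),\quad\text{with equality if }p\nmid v(\varphi).
\]
In particular $v(\theta s)=v(\theta(s-a))=m$. Applying $\theta$ to \eqref{eq:surface} gives
\[
\theta z=-(z^{2p}+b')\,\theta s.
\]
Put $e=v(z)$. The valuations $v(z^{2p})=2pe$ and $v(b')=-2m$ are different, because $p\nmid m$. Therefore
\[
e\le v(\theta z)=m+\min(2pe,-2m).
\]
This gives both $e\le-m$ and $-m\le(2p-1)e$. Together they imply $(2p-1)m\le m$, which is absurd.
\end{proof}

Now fix a coordinate $t$ on $\PP^1$ and distinct elements $a_1,a_2,a_3\in k$. Let $f:X\to\PP^1$ be given by Lemma \ref{lem:surface} for $S=\{a_1,a_2,a_3,\infty\}$, and regard $k(t)$ as a subfield of $K=k(X)$. Put
\[
h=(t-a_1)(t-a_2)(t-a_3),\qquad\sigma=a_1+a_2+a_3.
\]
For $c\in k$ define
\[
q_c=\frac{h(t)-h(c)}{t-c},\qquad
g_c=\begin{pmatrix}q_c&-h(c)\\1&t-c\end{pmatrix}.
\]
Then $q_c$ is a monic quadratic polynomial with derivative $q_c'=2t+c-\sigma$, and $\det g_c=h$.

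\begin{lemma}\label{lem:bundle}
For each $c\in k$ there is a vector bundle $E_c$ on $X$, with generic fiber $K^2$, such that the matrix $g_c$ defines an isomorphism $F^*E_c\to\cO_X^2$.
\end{lemma}

\begin{proof}
Write $g=g_c$. At each $a\in\PP^1(k)$ there is a factorization
\[
g=u\,\diag(\tau^i,\tau^j)\,C,\qquad u\in\GL_2(\cO_{\PP^1,a}),\quad C\in\GL_2(k),
\]
where $\tau$ is a local parameter at $a$, chosen as follows.
\begin{itemize}
\item If $a\notin S$, take $u=g$, $C=1$ and $i=j=0$.
\item If $a=\infty$, take $\tau=1/t$, $C=1$ and $(i,j)=(-2,-1)$. Then $u(\infty)$ is the identity matrix.
\item If $h(a)=0$, choose $C$ so that the second column of $g(a)C^{-1}$ vanishes, and take $\tau=t-a$ and $(i,j)=(0,1)$. Then $u$ is regular at $a$, and it is invertible because $a$ is a simple zero of $\det g$.
\end{itemize}
Since $k$ is perfect, $C=C_0^{[p]}$ with $C_0\in\GL_2(k)$. If $a\in S$, then near each point of $f^{-1}(a)$ the function $\tau$ is a unit times a $p$-th power, by Lemma \ref{lem:surface}(2) and the smoothness of $X$. Absorbing the units into $u$, we obtain an open cover $\{U_\alpha\}$ of $X$ and factorizations
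\[
g=u_\alpha\gamma_\alpha^{[p]},\qquad u_\alpha\in\GL_2(\cO_X(U_\alpha)),\quad\gamma_\alpha\in\GL_2(K).
\]
The matrix $(\gamma_\alpha\gamma_\beta^{-1})^{[p]}=u_\alpha^{-1}u_\beta$ is regular and invertible on $U_\alpha\cap U_\beta$. As $X$ is normal, so is $\gamma_\alpha\gamma_\beta^{-1}$. The subsheaves $\gamma_\alpha^{-1}\cO_{U_\alpha}^2$ of $K^2$ therefore glue to a vector bundle $E_c$. Inside $F^*(K^2)=K^2$ we have
\[
F^*E_c|_{U_\alpha}=(\gamma_\alpha^{[p]})^{-1}\cO_{U_\alpha}^2=g^{-1}u_\alpha\cO_{U_\alpha}^2=g^{-1}\cO_{U_\alpha}^2.\qedhere
\]
\end{proof}

By Lemma \ref{lem:Ftriv}, the bundle $E_c$ is associated with a representation $\rho_c:\piloc(X)\to\GL_2$.

\begin{theorem}\label{thm:counter}
The representations $\rho_c$, for $c\in k\setminus\{a_1,a_2,a_3,\sigma\}$, are pairwise non-isomorphic and irreducible. Consequently $\piloc(X)$ and $\pi(X)$ are not finite.
\end{theorem}

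\begin{proof}
By Lemma \ref{lem:surface}(1), there is a derivation $\partial$ of $K$ extending $d/dt$. Apply it to matrices entry by entry, and put
\[
A_c=(\partial g_c)\,g_c^{-1}
=\frac1h\begin{pmatrix}(t-c)q_c'&h(c)q_c'\\-1&q_c\end{pmatrix},
\qquad\det A_c=\frac{2t+c-\sigma}{h}.
\]

Suppose that $\rho_c\simeq\rho_d$. Then there is an isomorphism $E_c\to E_d$, given on generic fibers by some $\gamma\in\GL_2(K)$. By Lemma \ref{lem:bundle}, the matrix $C=g_d\gamma^{[p]}g_c^{-1}$ is an automorphism of $\cO_X^2$. It is constant because $X$ is projective. Since $\partial$ kills $C$ and $\gamma^{[p]}$, the equality $g_d\gamma^{[p]}=Cg_c$ gives $A_d=CA_cC^{-1}$. Taking determinants, we find $c=d$.

Suppose next that $\rho_c$ is reducible. Let $M\subset E_c$ be as in Lemma \ref{lem:Ftriv}, and let $\xi\in K^2$ span its generic fiber. The composite
\[
\cO_X\simeq F^*M\longrightarrow F^*E_c\xrightarrow{\ g_c\ }\cO_X^2
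\]
is a nonzero constant vector $w\in k^2$. Thus $g_c\xi^{[p]}=\varphi w$ for some $\varphi\in K^\times$. Applying $\partial$ gives $\varphi A_cw=(\partial\varphi)w$, so $w$ is an eigenvector of $hA_c$. The lower left entry of $hA_c$ is nonzero, so after scaling $w=(\lambda,1)^{\mathsf T}$ with $\lambda\in k$. The second row shows that the eigenvalue is $q_c-\lambda$. The first row then reads
\[
\bigl(\lambda(t-c)+h(c)\bigr)q_c'=\lambda(q_c-\lambda).
\]
The coefficients of $t^2$ give $2\lambda=\lambda$. Hence $\lambda=0$ and $h(c)q_c'=0$, which is impossible for $c\notin\{a_1,a_2,a_3,\sigma\}$.

The representations of a finite group scheme $G$ are the modules over the finite-dimensional algebra $k[G]^\vee$, so only finitely many of them are irreducible, up to isomorphism. As $k$ is infinite, $\piloc(X)$ is not finite. Neither is $\pi(X)$, of which it is a quotient.
\end{proof}

This proves Theorem \ref{thm:A}. We turn to the corrected statement. From now on $k$ has any characteristic, and $X$ is any proper normal rationally chain connected variety, with function field $K$.

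\begin{lemma}\label{lem:field}
There is a finite extension $L$ of $K$ such that the natural morphism $\Spec L\to X$ lifts to every torsor $P\to X$ under a finite $k$-group scheme.
\end{lemma}

\begin{proof}
Let $\eta\in X(\overline K)$ be the geometric generic point. Rational chain connectedness gives morphisms $\phi_1,\dots,\phi_r:\PP^1_{\overline K}\to X$ with
\[
\phi_1(0)=x,\qquad\phi_i(\infty)=\phi_{i+1}(0),\qquad\phi_r(\infty)=\eta.
\]
They are all defined over a finite extension $L$ of $K$. The point $x$ lifts to $P$ because $k$ is algebraically closed. By Lemma \ref{lem:line} applied to $\phi_i^*P$, if $\phi_i(0)$ lifts to $P(L)$, then so does $\phi_i(\infty)$. Hence $\eta$ lifts to $P(L)$.
\end{proof}

\begin{theorem}\label{thm:correct}
Let $L$ be as in Lemma \ref{lem:field}.
\begin{enumerate}
\item If $G$ is finite and $P\to X$ is a $G$-torsor with $P$ a connected and reduced scheme, then $|G|$ divides $[L:K]$. In particular $\piet(X)$ is finite, and in characteristic zero $\pi(X)$ is finite.
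\item In characteristic $p>0$, let $p^n$ be the inseparable degree of $L/K$. Then the $n$-th Frobenius homomorphism kills $\pi(X)^0$. In particular $\pi(X)$ is finite and \'etale if $L/K$ is separable.
\item In characteristic $p>0$, the group scheme $\pi(X)$ is finite if and only if its Frobenius kernel is finite.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $P\to X$ be any connected torsor under a finite group scheme $G$. Then $P'=P/G^0$ is connected and \'etale over the normal variety $X$, so it is a normal variety. The map $P\to P'$ is a finite universal homeomorphism. Hence $P_\red$ is integral, and Lemma \ref{lem:field} gives embeddings
\[
K\subset k(P')\subset k(P_\red)\subset L,
\]
in which the middle extension is purely inseparable.

(1) If $P$ is reduced, then $|G|=[k(P_\red):K]$ divides $[L:K]$. This applies to every finite \'etale quotient of $\pi(X)$, so $\piet(X)$ is finite. In characteristic zero every finite group scheme is \'etale.

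(2) Let $G$ be a finite quotient of $\pi(X)$, with pointed torsor $P$, and let $N\subset G^0$ be the kernel of the $n$-th Frobenius homomorphism of $G$. It suffices to show that $N=G^0$. Put $Q=P/N$.

The $\cO_X$-subalgebra $\cO_Q\subset\cO_P$ is generated by the $p^n$-th powers of local sections of $\cO_P$. Indeed, this can be checked after a faithfully flat base change trivializing $P$, where it follows from $k[G/N]=k[G]^{p^n}$. Therefore
\[
k(Q_\red)=K\cdot k(P_\red)^{p^n}\subset K\cdot L^{p^n}
\]
is separable over $K$. It is also purely inseparable over $k(P')$, so it equals $k(P')$. Thus $Q_\red\to P'$ is finite and birational. It is an isomorphism because $P'$ is normal.

The constant subgroup $\Gamma=(G/N)_\red$ preserves $Q_\red$ and maps isomorphically onto $G/G^0$. So $Q_\red$ is a $\Gamma$-torsor inside $Q$, and it contains the marked point. Hence the quotient map $\pi(X)\to G/N$ factors through $\Gamma$. This forces $G/N=\Gamma$, that is, $N=G^0$.

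(3) Suppose that the Frobenius kernel is finite. Write $\pi(X)^0=\Spec R$, with augmentation ideal $\fm$, and let $\fm_i$ be the ideal generated by the $p^i$-th powers of elements of $\fm$. The Frobenius kernel is $\Spec R/\fm_1$, so $\fm=I+\fm_1$ for a finitely generated ideal $I$. Taking $p$-th powers repeatedly gives $\fm=I+\fm_i$ for all $i$. By (2) we have $\fm_n=0$. So $\fm=I$ is generated by finitely many nilpotent elements, and $R$ is finite-dimensional. Together with (1), this shows that $\pi(X)$ is finite. The converse is clear.
\end{proof}

\begin{remark}\label{rem:gap}
The proof in \cite{AB} fails at Lemma 3.7. For a finite purely inseparable morphism $Y\to Z$ of normal integral schemes, that lemma claims that a quotient $G$ of $\pi(Z)$ is finite whenever the image of $\pi(Y)$ in $G$ is finite. Its proof takes the Frobenius kernel of $G$ to be finite. This holds for group schemes of finite type, but $G$ is only known to be profinite.

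The lemma is already false for the affine line. The classes of the torsors $y^p=t^{pj+1}$, $j\ge0$, are linearly independent in $H^1(\mathbb A^1,\alpha_p)=k[t]/k[t^p]$. So the image $G$ of the resulting map $\pi(\mathbb A^1,0)\to\prod_j\alpha_p$ is infinite. Yet the morphism $t\mapsto t^p$ trivializes all these torsors, and so induces the trivial homomorphism to $G$. By Theorem \ref{thm:correct}(3), the unjustified finiteness of the Frobenius kernel is, for $\pi(X)$, equivalent to the conclusion that was to be proved.
\end{remark}

\begin{remark}
In \cite{AB} the finiteness of $\pi(X)$ for smooth Fano varieties is deduced from the main theorem. These varieties are rationally chain connected, so Theorem \ref{thm:correct} applies to them. The surfaces of Theorem \ref{thm:counter} are not Fano, since del Pezzo surfaces are rational. We neither prove nor disprove the finiteness of $\pi(X)$ for all smooth Fano varieties in positive characteristic.
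\end{remark}

\end{document}
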